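\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\e}{\mathsf{E}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\di}{\mathsf{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tW}{\widetilde{W}}

\newtheorem*{cond1}{Condition}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}{Corollary}
\newtheorem{lm1}{Lemma}

\title{Strong Gaussian approximation for queueing networks:\\ the logarithmic rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The theory of open networks of queues goes back to Jackson \cite{Jackson}, who found their stationary distribution for Poisson arrivals and exponential service times. Without these assumptions there are no explicit formulae, and the main tool is Reiman's heavy traffic theorem \cite{Reiman}. It states that the rescaled vector of queue lengths converges weakly to the reflected Brownian motion of Harrison and Reiman \cite{HR}. Convergence of stationary distributions was proved by Gamarnik and Zeevi \cite{GZ} and by Budhiraja and Lee \cite{BL}. Since the Brownian model is used in place of the network, one wants to know the size of the resulting error.

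For the flows that drive a network the answer is known. Koml\'os, Major and Tusn\'ady \cite{KMT} coupled a random walk whose steps have an exponential moment with a Wiener process, with an error of the optimal order $\log n$. Their theorem was carried over to random vectors by Zaitsev \cite{Zait}, to renewal processes by Cs\"org\H{o}, Horv\'ath and Steinebach \cite{CHS}, and to a class of geometrically ergodic Markov chains by Merlev\`ede and Rio \cite{MR}. Bashtova and Shashkin \cite[Theorem 1]{BS} proved it for the cumulative processes of Smith \cite{Smith}. Namely, let an $\R^d$-valued process $S$ with $S(0)=0$ satisfy conditions {\bf(A)} and {\bf(B)} below, with drift $\varkappa$ and asymptotic covariance $\sigma^2$. Then it can be defined together with a standard Wiener process $W$ so that, for some $a,b,c>0$,
\begin{equation}\label{BS}
\p\Bigl(\sup_{u\le t}|S(u)-\varkappa u-\sigma W(u)|\ge c\log t+x\Bigr)\le ae^{-bx},\qquad t\ge1,\ x>0 .
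\end{equation}

For the network itself much less is known. Horv\'ath \cite{Hor} and Chen and Mandelbaum \cite{CM} coupled the queue length process $Q$ with a reflected Brownian motion $Z$; see also \cite[Chapter 7]{CY}. In the presence of critically loaded stations their method gives at best
\begin{equation}\label{old}
\sup_{u\le t}|Q(u)-Z(u)|=O\bigl(t^{1/4}(\log t)^{1/2}(\log\log t)^{1/4}\bigr)\quad\mbox{a.s.},
\end{equation}
whatever moments are assumed. The reason is that a server works only when it has customers, so its noise is read on the random clock $t-I(t)$, where $I$ is the idle time. At a critical station $I(t)$ has order $\sqrt t$, and $W(t-I(t))$ differs from $W(t)$ by about $t^{1/4}$. Logarithmic errors are known when this clock can be avoided, as for departures from queues in series \cite{GW}, or when it is kept inside the approximating process \cite{MMR}. Sharp bounds for stationary distributions have been obtained for a single station \cite{HG,BSc}. We know of no improvement of \eqref{old} for general networks.

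In this paper we show that the true rate is $\log t$. The result holds for open generalized Jackson networks with cumulative input and service flows and arbitrary feedback, uniformly in the traffic intensities, and its order cannot be improved. Two corollaries conclude the paper. The first gives the optimal rate $n^{-1/2}\log n$ in Reiman's theorem. The second gives the rate of convergence of stationary distributions, up to a logarithmic factor.

The proof rests on a general fact about Wiener measure (Theorem \ref{time}). A Wiener process run on a clock that is a regular Lipschitz functional of the resulting path stays within a logarithm of \emph{another} Wiener process. Two cases of this phenomenon were known, and both are used in \cite{BS}: inversion of a process with drift \cite{CHS}, and a Poisson clock independent of the Wiener process \cite[Lemma 2.4]{MR}. In a network with feedback the clock depends nonlinearly on the very noise that it drives. We switch the clock on gradually and integrate by parts at random times. The Haar basis adapted to the clock is taken from \cite{MR}. Interpolation combined with Gaussian integration by parts is the classical method of Slepian and Stein, and Stein's method was brought into strong approximation by Chatterjee \cite{Chat}.

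We consider $d$ single-server stations driven by $\R^d$-valued processes $S^0,S^1,\dots,S^d$ that start at zero. The process $S^0$ counts external arrivals. For $j\ge1$, $S^j(u)$ is the change of the queue vector caused by the first $u$ units of work of server $j$. We write $|\cdot|$ for the maximum norm and $e_1,\dots,e_d$ for the standard basis.

\begin{cond1}[{\textbf{A}}]
For each $j=0,\dots,d$ there are random times $0=T^j_0<T^j_1<\dots$ such that the cycles
$$\Bigl(T^j_k-T^j_{k-1},\ \bigl(S^j(T^j_{k-1}+u)-S^j(T^j_{k-1})\bigr)_{0\le u\le T^j_k-T^j_{k-1}}\Bigr),\quad k\ge1,$$
are i.i.d. These $d+1$ sequences of cycles are independent.
\end{cond1}

For each $j$ we put
\begin{itemize}
\item $\tau^j=T^j_1$, $\ \xi^j=S^j(\tau^j)$, $\ \eta^j=\sup_{u\le\tau^j}|S^j(u)|$;
\item $\varkappa_j=\e\xi^j/\e\tau^j$, $\ \sigma_j^2=\di(\xi^j-\varkappa_j\tau^j)/\e\tau^j$, with symmetric square root $\sigma_j$.
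\end{itemize}

\begin{cond1}[{\textbf{B}}]
For some $s>0$ and all $j$, $\e\exp\{s(\tau^j+\eta^j)\}<\infty$.
\end{cond1}

The last condition says that the flows describe an open network in which every station receives customers.

\begin{cond1}[{\textbf{C}}]
All $S^j$ are right-continuous step functions. The jumps of $S^0$ lie in $\mathbb Z_+^d$. For $j\ge1$ every jump of $S^j$ equals $-e_j$ or $e_k-e_j$ for some $k$, and $\varkappa_j=-Re_j$. Here $R=I_d-P^T$, where $P$ is substochastic with spectral radius less than one. All coordinates of $\lambda^*=R^{-1}\varkappa_0$ are positive.
\end{cond1}

The classical generalized Jackson network, with renewal arrivals, i.i.d. service requirements of mean one and Bernoulli routing with matrix $P$, satisfies {\bf(A)} and {\bf(C)}. Batch and Markov-modulated input, and routing that depends on the service time, are covered too.

Given server speeds $\mu=(\mu_1,\dots,\mu_d)$ and an initial state $q\in\mathbb Z_+^d$, the queue lengths are defined by
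\begin{equation}\label{net}
Q(t)=q+\sum_{j=0}^dS^j(B_j(t)),\qquad B_0(t)=t,\quad B_j(t)=\mu_j\int_0^t\mathbf 1\{Q_j(u)>0\}\,du .
\end{equation}
Proceeding from jump to jump, one sees that \eqref{net} has a unique solution and that $Q\ge0$. Let $I_j(t)=\mu_jt-B_j(t)$, $j\ge1$, be the unused capacity.

We recall the reflection map (\cite{HR}, \cite[Theorem 7.2]{CY}). For a c\`adl\`ag path $f$ with $f(0)\ge0$ there is a unique nondecreasing $L(f)$ starting at zero such that $\Gamma(f)=f+RL(f)\ge0$ and $\int\Gamma_j(f)\,dL_j(f)=0$ for all $j$. Both maps are Lipschitz for the uniform norm on $[0,t]$, with a constant depending only on $P$. The Brownian model is described by the following objects.
\begin{itemize}
\item The throughput $\lambda$ is the unique solution of $\lambda=\min(\mu,\varkappa_0+P^T\lambda)$; we also set $\lambda_0=1$.
\item $\delta=\mu-\lambda\ge0$ is the spare capacity and $\bar q=\varkappa_0-R\lambda\ge0$ is the overload. Note that $\delta_j\bar q_j=0$.
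\item $\theta=\varkappa_0-R\mu=\bar q-R\delta$ and $\sigma^2=\sum_{j=0}^d\lambda_j\sigma_j^2$.
\item For a standard $d$-dimensional Wiener process $W$ and $f(u)=q+\theta u+\sigma W(u)$, we set $Z=\Gamma(f)$ and $I^Z=L(f)$.
\end{itemize}

\section{Main result}

Put $\Delta(t)=\sup_{u\le t}\bigl(|Q(u)-Z(u)|+|I(u)-I^Z(u)|\bigr)$.

\begin{thm1}\label{main}
Assume {\bf(A)}, {\bf(B)}, {\bf(C)} and let $K\ge1$. There are $a,b,c>0$, depending only on $K$ and the laws of the cycles, such that the following holds for all $\mu\in[1/K,K]^d$ and $q\in\mathbb Z_+^d$.
\begin{enumerate}
\item[(i)] For every $t\ge2$ the network and $W$ can be constructed on one probability space so that
$$\p\Bigl(\Delta(t)\ge c\bigl(\log t+\max_j\delta_jq_j\bigr)+x\Bigr)\le ae^{-bx}\quad\mbox{for all }x>0 .$$
\item[(ii)] There is a single construction for which $\Delta(t)=O(\log t)$ a.s. as $t\to\infty$.
\item[(iii)] Suppose that $\sigma\ne0$ and that the increments of all $S^j$ over intervals of length at most one are bounded by a constant. Then for every construction
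$$\liminf_{t\to\infty}\frac1{\log t}\sup_{u\le t}|Q(u)-Z(u)|>0\quad\mbox{a.s.}$$
\end{enumerate}
\end{thm1}

The term $\max_j\delta_jq_j$ vanishes if the underloaded stations start empty. Unlike in \eqref{BS}, the construction in (i) may depend on $t$.

We derive Theorem \ref{main} from a result on time changes. Let $\mathcal C$ be the space of continuous $y:[0,t]\to\R^m$ with $y(0)=0$, with the uniform norm $\|\cdot\|$. For a path $y$ on an interval and $\ell>0$ put
$$\omega(y;u,h)=\sup_{|v-u|\le h}|y(v)-y(u)|,\qquad [y]_\ell=\sup_u\Bigl(\sum_{k\ge0}2^{-k}\omega(y;u,2^k\ell)^2\Bigr)^{1/2},$$
where $u,v$ range over that interval. Then $[\,\cdot\,]_\ell$ is a seminorm. If $\bar y$ is the polygon interpolating $y$ at the multiples of $\ell$ (with $y$ continued as a constant), then
\begin{equation}\label{semi}
[y]_\ell\le3\|y\|,\qquad \|y-\bar y\|\le[y]_\ell,\qquad[\bar y]_\ell\le4[y]_\ell .
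\end{equation}
We write $A^h$ for the closed $h$-neighbourhood of a set $A$. By Strassen's theorem \cite[\S11.6]{Dudley}, if random elements of a Polish space satisfy $\p(U\in A)\le\p(G\in A^h)+p$ for all Borel $A$, they can be coupled so that their distance exceeds $h$ with probability at most $p$.

\begin{thm1}\label{time}
Let $t\ge2$ and $r\ge\log t$. Let $\Psi:\mathcal C\to\mathcal C$ satisfy, with some $K\ge1$,
\begin{equation}\label{Psi}
\|\Psi(y)-\Psi(y')\|\le K\|y-y'\|,\qquad[\Psi(y)]_\ell\le K\bigl([y]_\ell+\sqrt{\ell r}\,\bigr)
\end{equation}
for all $y,y'\in\mathcal C$ and $\ell\ge r$. Let $W$ be a two-sided standard $m$-dimensional Wiener process, $V$ a random element of $\mathcal C$ on the same probability space, and
$$\Omega_0=\Bigl\{\bigl|V_j(u)-W_j\bigl(u+\Psi_j(V)(u)\bigr)\bigr|\le r\mbox{ for all }u\le t,\ j\le m\Bigr\}.$$
Then, with $C$ depending only on $m$ and $K$, for all Borel $A\subset\mathcal C$
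$$\p(V\in A,\ \Omega_0)\le\p\bigl(W|_{[0,t]}\in A^{Cr}\bigr)+e^{-r}.$$
\end{thm1}

No adaptedness is required here.

\begin{proof}
In this proof $C,c>0$ depend only on $m$ and $K$. We choose a small $\eps>0$ and then a large $\Lambda\ge\eps^{-2}$, both depending only on $m$ and $K$, and put $\ell=\Lambda r$. Replace every path $y$ by $y(\ell\,\cdot)/\ell$, keeping the notation, and write $[\,\cdot\,]=[\,\cdot\,]_1$. Now $W$ has variance $1/\ell$ per unit time, the error in $\Omega_0$ is at most $1$, the map $\Psi$ is still $K$-Lipschitz, and $[\Psi(y)]\le K([y]+\eps)$. We have to prove the inequality with a neighbourhood of bounded radius.

Let $N\ge1$ be the least power of two with $N\ge t/\ell$, so $N\le e^r$. For paths on $[0,N]$ we let $\Psi$ act on the restriction to $[0,t/\ell]$ and continue the result as a constant. A vector $y\in\R^{mN}$, with indices $\alpha=(i,j)$, $1\le i\le N$, $1\le j\le m$, is identified with the polygon that starts at zero and has $y_j(i)=y_\alpha$. The norm of a matrix is its largest absolute row sum, and $|\cdot|_1$ is the $\ell^1$-norm of a vector.

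Convolve the map $y\mapsto(\Psi_j(y)(i))_{i,j}$ with a smooth density supported in $\{|y|\le\eps\}$. We obtain a $K$-Lipschitz map $\psi:\R^{mN}\to\R^{mN}$ with bounded derivatives of all positive orders. By \eqref{semi},
\begin{equation}\label{psi}
\|\psi(y)-\Psi(y)\|\le K([y]+2\eps),\qquad[\psi(y)]\le7K([y]+\eps).
\end{equation}

We also smooth $W$. Fix a smooth even density $\pi$ supported in $[-1/8,1/8]$ and put
$$\tW(s)=\int W(s+v)\pi(v)\,dv,\qquad g(s)=\frac12\iint|s+v-v'|\pi(v)\pi(v')\,dv\,dv'.$$
The function $g$ is smooth and even, $g(s)=|s|/2$ for $|s|\ge1/4$, and
\begin{equation}\label{cov}
\e\tW_j(s)\tW_j(s')=\frac1\ell\Bigl(\frac{s+s'}2-g(s-s')\Bigr),\qquad s,s'\ge\frac14 .
\end{equation}
To restore the variance lost in smoothing, take i.i.d. $N(0,g(0)/\ell)$ variables $z_\alpha$ independent of $W$. Let $\mathcal N=[W]+|z|$, the seminorm being taken over $[0,2N]$, and
$$\Omega_1=\Bigl\{\mathcal N<\eps,\ \ |W(s)-W(s')|\le\frac{|s-s'|}{2K}+3\mbox{ for all }s\in\R,\ s'\in[0,2N]\Bigr\}.$$

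\begin{lm1}\label{good}
If $\Lambda$ is large enough, then $\p(\Omega_1^c)\le CNe^{-c\eps^2\ell}$.
\end{lm1}

\begin{proof}
For an integer $u\in[0,2N]$ let $n_u(W)=(\sum_k2^{-k}\omega(W;u,2^k)^2)^{1/2}$. Since $\omega(W;v,h)\le2\omega(W;\lfloor v\rfloor,2h)$ for $h\ge1$, we have $[W]\le3\max_un_u(W)$. Also $\e n_u(W)^2\le C\ell^{-1}\log(2N)\le C/\Lambda$.

For an absolutely continuous $h$, let $b_0$ be the $L^2$-norm of $h'$ on $\{|v-u|\le1\}$, and $b_l$ its $L^2$-norm on $\{2^{l-1}<|v-u|\le2^l\}$. Then $2^{-k/2}\omega(h;u,2^k)\le\sum_{l\le k}2^{(l-k)/2}b_l$, whence $n_u(h)\le C\|h'\|_{L^2}$. Gaussian concentration now gives $\p(n_u(W)\ge\eps/6)\le e^{-c\eps^2\ell}$. Clearly $\p(|z|\ge\eps/2)\le CNe^{-c\eps^2\ell}$.

Finally, for each integer $u$ the probability that $|W(s)-W(u)|>|s-u|/(2K)+1$ for some real $s$ is at most $4me^{-\ell/K}$. A union bound and the triangle inequality complete the proof.
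\end{proof}

For $\rho\in[0,1]$ consider the equation
\begin{equation}\label{fix}
Y_\alpha=\tW_\alpha(\varphi_\alpha)+z_\alpha,\qquad\varphi_\alpha=i+\rho\psi_\alpha(Y),\qquad\alpha=(i,j),
\end{equation}
where $\tW_\alpha$ means $\tW_j$. Let $\mathcal K=\{y\in\R^{mN}:[y]\le1/(28K)\}$.

\begin{lm1}\label{fixed}
Let $\eps$ be small enough. On the convex set $\{\mathcal N<3\eps\}$ equation \eqref{fix} has a unique solution $Y=Y^\rho$ in $\mathcal K$. It is a smooth function of $(W,z,\rho)$ with bounded derivatives. Moreover $[\psi(Y)]\le1/2$, the unit increments of every coordinate of the polygon $\varphi$ lie in $[1/2,3/2]$, and
\begin{equation}\label{jac}
\|\partial Y/\partial z\|\le2,\qquad\|\partial\psi(Y)/\partial z\|\le2K,\qquad\|\partial\varphi/\partial z\|\le2K .
\end{equation}
On the same set $\|Y^0-W\|\le C$ over $[0,N]$. On $\Omega_0\cap\Omega_1$ we have $\|Y^1-V\|\le C$ over $[0,t/\ell]$.
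\end{lm1}

\begin{proof}
Let $\eps\le1/(28K)$ and $y\in\mathcal K$. By \eqref{psi}, $[\psi(y)]\le1/2$, so the corresponding $\varphi$ has increments in $[1/2,3/2]$. The $j$th coordinate of the polygon $\tW(\varphi)+z$ is uniformly within $C\mathcal N$ of $W_j\circ\varphi_j$, and $\omega(W_j\circ\varphi_j;u,h)\le\omega(W;\varphi_j(u),2h)$. Hence $[\tW(\varphi)+z]\le C\mathcal N$. Also $|\tW'|\le C\mathcal N$ on $[1/2,3N/2]$.

For small $\eps$, the right side of \eqref{fix} therefore maps $\mathcal K$ into its interior and is a $\frac12$-contraction for $|\cdot|$. This gives existence and uniqueness, and the implicit function theorem gives smoothness and \eqref{jac}. The bound on $Y^0-W$ is the case $\rho=0$ of the comparison with $W_j\circ\varphi_j$.

Let $D=\sup_{u\le t/\ell}|V(u)-Y^1(u)|$. Given $u\le t/\ell$ and $j$, choose $\alpha=(i,j)$ with $|i-u|\le1$ and put $s=u+\Psi_j(V)(u)$. By \eqref{psi}, $|s-\varphi_\alpha|\le KD+C$. On $\Omega_0\cap\Omega_1$ it follows that
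$$|V_j(u)-Y^1_j(u)|\le|W_j(s)-W_j(\varphi_\alpha)|+C\le D/2+C .$$
Thus $D\le C$.
\end{proof}

It remains to compare the laws of $Y^0$ and $Y^1$. For $y\in\R^{mN}$ let $y^\wedge$ be the symmetric matrix whose entry at $(i,j),(i',j')$ is $y_j(\min(i,i'))$ if $j=j'$, and zero otherwise. Thus $\varphi^\wedge$ is the covariance of a standard Wiener process read at nonrandom times $\varphi$. In the next lemma $\varphi$ and $\psi$ are independent variables. We write $\partial_\gamma=\partial/\partial z_\gamma$.

\begin{lm1}\label{haar}
Let the unit increments of all coordinates of $\varphi$ lie in $[1/2,3/2]$, and let $[\psi]\le1/2$. There is a matrix $M$, smooth in $(\varphi,\psi)$, such that
$$M\varphi^\wedge+\varphi^\wedge M^T=\psi^\wedge,\qquad\|M\|\le C,\qquad|My|\le C[y]\quad(y\in\R^{mN}).$$
If $\varphi$ and $\psi$ depend on $z$ and their Jacobian matrices have norms at most $2K$, then for every $\alpha$
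$$\Bigl|\sum_{\beta,\gamma}\varphi^\wedge_{\beta\gamma}\,\partial_\gamma M_{\alpha\beta}\Bigr|\le C\log(2N).$$
\end{lm1}

\begin{proof}
We take $M$ block diagonal in $j$ and describe one block. To a dyadic interval $J=[a,b]\subset[0,N]$ of length $|J|\ge2$ with midpoint $k$ we attach
$$v_J=\sqrt{\frac{(\varphi_k-\varphi_a)(\varphi_b-\varphi_k)}{\varphi_b-\varphi_a}},\qquad x_J(y)=v_J\Bigl(\frac{y_k-y_a}{\varphi_k-\varphi_a}-\frac{y_b-y_k}{\varphi_b-\varphi_k}\Bigr),$$
and the vector $h_J$ which vanishes outside $J$ and is given by
$$h_J(i)=v_J\frac{\varphi_i-\varphi_a}{\varphi_k-\varphi_a}\quad(a\le i\le k),\qquad h_J(i)=v_J\frac{\varphi_b-\varphi_i}{\varphi_b-\varphi_k}\quad(k\le i\le b).$$
We add one more index $J=*$, with $|J|=N$, $a=0$, $k=b=N$, $x_*(y)=y_N/\sqrt{\varphi_N}$ and $h_*(i)=\varphi_i/\sqrt{\varphi_N}$.

This is L\'evy's midpoint construction at the times $\varphi_i$. We have $y=\sum_Jx_J(y)h_J$, and the $x_J(y)$ are independent standard normal when $y$ is $N(0,\varphi^\wedge)$. So the square matrix $H$ with columns $h_J$ satisfies $HH^T=\varphi^\wedge$. Let a dot denote the derivative in $\varphi$ in the direction $\psi$. Then $\dot HH^T+H\dot H^T=\psi^\wedge$, and $M=\dot HH^{-1}$ solves the required equation.

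For a fixed $i$ we can write
$$(My)_i=\sum_J\dot h_J(i)x_J(y)=\sum_J\bigl(p_J(y_k-y_a)+p_J'(y_b-y_k)\bigr).$$
Only $J=*$ and the intervals with $i$ in their interior contribute, at most one of each length. The function $h_J(i)$ is homogeneous of degree $1/2$ in the differences of $\varphi$, and the coefficients of $x_J$ have degree $-1/2$. Hence $p_J$ and $p'_J$ are linear forms in the numbers $(\psi_l-\psi_a)/|J|$, $l\in\{i,k,b\}$, with coefficients that are functions of the numbers $(\varphi_l-\varphi_a)/|J|$. These functions come from a fixed finite list. They are smooth on the compact range allowed, since all normalized denominators are at least $1/4$. Therefore
$$|p_J|+|p_J'|\le\frac{C\omega(\psi;i,|J|)}{|J|},\qquad\sum_\gamma\bigl(|\partial_\gamma p_J|+|\partial_\gamma p_J'|\bigr)\le\frac C{|J|}.$$
The first bound and the Cauchy--Schwarz inequality give $|My|\le C[\psi][y]$, and so $\|M\|\le C$ by \eqref{semi}. Every column of $\varphi^\wedge$ varies by at most $3|J|/2$ on $J$. By the second bound, each $J$ thus contributes at most $C$ to the last sum of the lemma.
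\end{proof}

Let $\chi=\min\{1,(2-\mathcal N/\eps)^+\}$. The next lemma is the central step. The vector $Y^\rho$ itself moves fast as $\rho$ varies, but its law moves at a bounded speed.

\begin{lm1}\label{speed}
Let $F:\R^{mN}\to\R$ be smooth and bounded together with its derivatives, and let $|\nabla F|_1\le2$. Then
$$\Bigl|\e\,\chi\frac{\partial}{\partial\rho}F(Y^\rho)\Bigr|\le C\,\e\chi|\nabla F(Y^\rho)|_1+CN\p(\Omega_1^c).$$
\end{lm1}

\begin{proof}
For $\zeta$ in the Gaussian space spanned by $(W,z)$, let $D_\zeta$ be the derivative along the shift of $(W,z)$ by its covariance with $\zeta$. If $\Theta$ is a bounded Lipschitz functional, then $D_\zeta\Theta$ is a.s. linear and continuous in $\zeta$, and $\e\Theta\zeta=\e D_\zeta\Theta$ \cite[\S1.2]{Nualart}. Let $T$ be another such functional, and let $\zeta(s)$ be $\tW_j(s)$ or $\tW_j'(s)$. Then
\begin{equation}\label{ibp}
\e\,\Theta\zeta(T)=\e\bigl(D_{\zeta(s)}\Theta+\Theta D_{\zeta'(s)}T\bigr)\big|_{s=T}.
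\end{equation}
Indeed, apply the ordinary formula to $\Theta p(s-T)$ and $\zeta(s)$, where $p$ is a smooth compactly supported density. Integrate over $s$, integrate the term with $p'$ by parts, and let $p$ shrink to the point mass at zero. By Lemma \ref{fixed}, all functionals below extend from $\{\mathcal N<3\eps\}$ to bounded Lipschitz ones. The extension does not matter because of the factor $\chi$.

Write $\psi=\psi(Y)$, $\nu_\alpha=\partial_\alpha(F(Y))$ and $G_{\alpha\beta}=\partial_\alpha\partial_\beta(F(Y))$. The matrix $G$ is symmetric, and $|\nu|_1\le2|\nabla F(Y)|_1$ by \eqref{jac}. We have no useful bound on $G$; it will cancel.

Suppose a nonrandom shift moves $\tW$ by a function $h$ and $z$ by a vector $b$. By \eqref{fix}, to first order it acts on $Y$ as the shift of $z$ by $(h_\gamma(\varphi_\gamma)+b_\gamma)_\gamma$. So the derivative $D$ along this shift satisfies, for any smooth $f$,
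\begin{align}
Df(Y)&=\sum_\gamma\bigl(h_\gamma(\varphi_\gamma)+b_\gamma\bigr)\partial_\gamma(f(Y)),\label{ch1}\\
D\nu_\alpha&=\sum_\gamma\bigl(h_\gamma(\varphi_\gamma)+b_\gamma\bigr)G_{\alpha\gamma}+\sum_\gamma\nu_\gamma h'_\gamma(\varphi_\gamma)\,\partial_\alpha\varphi_\gamma .\label{ch2}
\end{align}
The second line is obtained by applying $\partial_\alpha$ to the first with $f=F$. In the same way,
$$\frac\partial{\partial\rho}F(Y)=\sum_\alpha\nu_\alpha\psi_\alpha\tW'_\alpha(\varphi_\alpha).$$

For $\alpha=(i,j)$ and $\gamma=(i',j)$ let $\iota_{\alpha\gamma}$ equal $1$, $1/2$ or $0$ according as $i<i'$, $i=i'$ or $i>i'$. If the second indices differ, let $\iota_{\alpha\gamma}=0$. The times $\varphi_\alpha$ belonging to one coordinate are at least $1/2$ apart. Hence \eqref{cov} gives the following values for the shifts corresponding to $\zeta$, evaluated at $s=\varphi_\alpha$:
$$\begin{array}{c|c|c}
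\zeta&\ell\,(h_\gamma(\varphi_\gamma)+b_\gamma)&\ell\,h_\gamma'(\varphi_\gamma)\\[2pt]\hline
\rule{0pt}{13pt}\tW_\alpha(s)+z_\alpha&\varphi^\wedge_{\alpha\gamma}&\iota_{\gamma\alpha}\\[2pt]
\tW'_\alpha(s)&\iota_{\alpha\gamma}&g''(0)\mathbf 1\{\gamma=\alpha\}\\[2pt]
\tW''_\alpha(s)&-g''(0)\mathbf 1\{\gamma=\alpha\}&\mbox{not needed}
\end{array}$$
These shifts of $(W,z)$ have uniform norm at most $CN/\ell$. So the derivatives of $\chi$ along them are at most $CN/(\eps\ell)\le CN$, and they vanish on $\Omega_1$. We write $\approx$ for equality up to the right side of the lemma.

First apply \eqref{ibp} with $\Theta=\chi\nu_\alpha\psi_\alpha$, $\zeta=\tW_\alpha'$, $T=\varphi_\alpha$, and sum over $\alpha$. Here the shift has norm at most $1/\ell$ and $|\psi|\le N$, so the terms with $D\chi$ are negligible. We get
\begin{align*}
\e\chi\frac\partial{\partial\rho}F(Y)\approx\frac1\ell\,\e\chi\sum_\alpha\Bigl(&\psi_\alpha\sum_\gamma\iota_{\alpha\gamma}G_{\alpha\gamma}+g''(0)\psi_\alpha\nu_\alpha\partial_\alpha\varphi_\alpha\\
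&+\nu_\alpha\sum_\gamma\iota_{\alpha\gamma}\partial_\gamma\psi_\alpha-g''(0)\psi_\alpha\nu_\alpha\partial_\alpha\varphi_\alpha\Bigr).
\end{align*}
The two terms with $g''(0)$ cancel. The third terms add up to at most $2K|\nu|_1$ in absolute value. Since $\psi_\alpha\iota_{\alpha\gamma}+\psi_\gamma\iota_{\gamma\alpha}=\psi^\wedge_{\alpha\gamma}$ and $G$ is symmetric,
\begin{equation}\label{one}
\e\chi\frac\partial{\partial\rho}F(Y)\approx\frac1{2\ell}\,\e\chi\sum_{\alpha,\gamma}G_{\alpha\gamma}\psi^\wedge_{\alpha\gamma}.
\end{equation}

Next take $M$ from Lemma \ref{haar} and $\Theta=\chi\nu_\alpha M_{\alpha\beta}$. Integrate $\Theta$ against $Y_\beta=\tW_\beta(\varphi_\beta)+z_\beta$, using \eqref{ibp} for the first summand and the ordinary formula for the second. Since $\sum_{\alpha,\beta}|\nu_\alpha M_{\alpha\beta}|\le C$, the terms with $D\chi$ are again negligible, and
\begin{align*}
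\e\chi\sum_\alpha\nu_\alpha(MY)_\alpha\approx\frac1\ell\,\e\chi\sum_{\alpha,\beta,\gamma}\Bigl(&M_{\alpha\beta}\varphi^\wedge_{\beta\gamma}G_{\alpha\gamma}+\nu_\gamma M_{\alpha\beta}\iota_{\gamma\beta}\partial_\alpha\varphi_\gamma\\
&+\nu_\alpha\varphi^\wedge_{\beta\gamma}\partial_\gamma M_{\alpha\beta}+\nu_\alpha M_{\alpha\beta}\iota_{\beta\gamma}\partial_\gamma\varphi_\beta\Bigr).
\end{align*}
By \eqref{jac}, the second and fourth sums are at most $2K\|M\||\nu|_1$ in absolute value. By Lemma \ref{haar}, the third is at most $C|\nu|_1\log(2N)\le C\ell|\nu|_1$, and the first equals $\frac12\sum G_{\alpha\gamma}\psi^\wedge_{\alpha\gamma}$. Comparing with \eqref{one}, we obtain
$$\e\chi\frac\partial{\partial\rho}F(Y)\approx\e\chi\sum_\alpha\nu_\alpha(MY)_\alpha .$$
As $|MY|\le C[Y]\le C$, the lemma follows.
\end{proof}

Let $A$ be nonempty. Let $d_A(y)$ be a smooth $1$-Lipschitz function, obtained by mollification, which differs by at most $1$ from the distance between $y|_{[0,t/\ell]}$ and $A$. By Lemma \ref{fixed}, $d_A(Y^1)\le C_1$ on $\{V\in A\}\cap\Omega_0\cap\Omega_1$. Take a smooth nonincreasing $f$ with $|f'|\le2$, equal to $1$ on $(-\infty,C_1]$ and to $0$ on $[C_1+1,\infty)$. Put
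$$F_\rho(y)=f\bigl(d_A(y)-C_2(1-\rho)\bigr),$$
where $C_2$ is the constant of Lemma \ref{speed}. Then $\partial F_\rho/\partial\rho\le-C_2|\nabla F_\rho|_1$, so $\frac d{d\rho}\e\chi F_\rho(Y^\rho)\le CN\p(\Omega_1^c)$. Consequently
\begin{align*}
\p(V\in A,\ \Omega_0\cap\Omega_1)\le\e\chi F_1(Y^1)&\le\e\chi F_0(Y^0)+CN\p(\Omega_1^c)\\
&\le\p\bigl(W|_{[0,t/\ell]}\in A^C\bigr)+CN\p(\Omega_1^c).
\end{align*}
By Lemma \ref{good} the total error is at most $Ce^{2r-c\eps^2\Lambda r}$, which is less than $e^{-r}$ for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
From now on $C,c>0$ depend only on $K$ and the laws of the cycles. For a small $c$ we have $c\lambda^*\le\min(\mu,\varkappa_0+cP^T\lambda^*)$, so by monotone iteration $\lambda\ge c\lambda^*$. Thus all $\lambda_j$ are bounded away from zero. Let $\mathbf a\in(0,1]^d$ be a multiple of $R^{-1}(1,\dots,1)^T$. Then $P^T\mathbf a\le\vartheta\mathbf a$ for some $\vartheta<1$.

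Introduce the noise of the network,
$$X(t)=\sum_{j=0}^d\bigl(S^j(B_j(t))-\varkappa_jB_j(t)\bigr).$$
By \eqref{net}, $Q(t)=q+\theta t+X(t)+RI(t)$, and $I_j$ grows only when $Q_j=0$. Hence
\begin{equation}\label{refl}
Q=\Gamma(q+\theta\,\cdot+X),\qquad I=L(q+\theta\,\cdot+X),\qquad\Delta(t)\le C\sup_{u\le t}|X(u)-\sigma W(u)|.
\end{equation}

We begin with two deterministic lemmas. In them $q\in\R_+^d$, $x$ is a c\`adl\`ag path with $x(0)=0$, and
$$z=\Gamma(q+\theta\,\cdot+x),\qquad L=L(q+\theta\,\cdot+x),\qquad\Phi(x)(u)=L(u)-\delta u .$$
The first lemma is a pathwise counterpart of the moment bounds of Guang, Chen and Dai \cite{GCD}.

\begin{lm1}\label{queue}
There are $c_0,C>0$ with the following property. Let $L$ be continuous and $\delta_j>0$. Suppose that $q_i\le b$ whenever $\delta_i\ge c_0\delta_j$, and that $|x(s)-x(v)|\le b+c_0\delta_j(s-v)$ for all $v\le s$. Then $z_j(s)\le Cb$.

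In particular, if $\max_i\delta_iq_i\le H$ and $|x(s)-x(v)|\le\sqrt{H(s-v)}+H$ for all $v\le s$, then $\max_i\delta_iz_i(s)\le CH$.
\end{lm1}

\begin{proof}
Fix a small $c_1$. One of the $d$ intervals $[c_1^{k+1}\delta_j,c_1^k\delta_j)$, $0\le k<d$, contains none of the $\delta_i$. Call it $[c_1\gamma,\gamma)$ and put $E=\{i:\delta_i\ge\gamma\}$. Let $P_E$ and $R_E$ be the corresponding principal submatrices, and let $w=R_E^{-1}z_E\ge z_E$.

On $E$ we have $\bar q_i=0$, so $z_i=q_i+x_i+(R\Phi(x))_i$. The matrix $R_E^{-1}$ is nonnegative and the off-diagonal entries of $R$ are nonpositive. For $k\notin E$ the function $\Phi_k(x)$ decreases at rate at most $c_1\gamma$. So, if $c_1$ is small, then for $i\in E$ and $v\le u\le s$
\begin{equation}\label{incr}
w_i(u)-w_i(v)\le C|x(u)-x(v)|+L_i(u)-L_i(v)-\gamma(u-v)/2 .
\end{equation}
Since $\gamma\ge c_1^d\delta_j$, we can choose $c_0\le c_1^d$ so that the first term on the right is at most $Cb+(1-\vartheta)\mathbf a_i\gamma(s-v)/2$.

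Let $w^*$ be the supremum of $w_i(u)/\mathbf a_i-\gamma(s-u)/2$ over $i\in E$ and $u\le s$. It is finite and nonnegative. If $z_i(v)=0$, then
$$w_i(v)=(P_E^Tw(v))_i\le\vartheta\mathbf a_i\bigl(w^*+\gamma(s-v)/2\bigr).$$
In \eqref{incr} let $v$ tend, along zeros of $z_i$, to the supremum of its zeros in $[0,u]$. If there are none, take $v=0$ and use $w_i(0)\le Cb$. In both cases the increment of $L_i$ disappears, and
$$w_i(u)/\mathbf a_i\le\vartheta w^*+Cb+\gamma(s-u)/2 .$$
Thus $w^*\le\vartheta w^*+Cb$, and $z_j(s)\le w^*\le Cb$. For the last statement take $b=CH/\delta_j$ and recall that $\delta_j\le K$.
\end{proof}

\begin{lm1}\label{reg}
If $x$ is continuous on $[0,t]$ and $\max_j\delta_jq_j\le r$, then $[\Phi(x)]_\ell\le C([x]_\ell+\sqrt{\ell r})$ for all $\ell>0$.
\end{lm1}

\begin{proof}
By \eqref{semi} and the Lipschitz property we may replace $x$ by its polygon. Then $|x(u)-x(v)|\le\sqrt{H|u-v|}$ for all $u,v$, where $H=C[x]_\ell^2/\ell+r$. Lemma \ref{queue} gives $\delta_jz_j\le CH$ on $[0,t]$.

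Consider an interval $[v,v+h]\subset[0,t]$. On it $L(v+u)-L(v)$ is the regulator of
$$f(u)=z(v)+(\bar q-R\delta)u+x(v+u)-x(v).$$
Put $(q'_j,\delta_j')=(0,\delta_j)$ if $z_j(v)\le\delta_jh$, and $(q_j',\delta_j')=(z_j(v),0)$ otherwise. The regulator of $f_0(u)=q'+(\bar q-R\delta')u$ is $\delta'u$, because $\delta_j'>0$ implies $q_j'=\bar q_j=0$. Comparing $f$ with $f_0$, we get
$$\sup_{u\le h}|\Phi(x)(v+u)-\Phi(x)(v)|\le C\sup_{u\le h}|x(v+u)-x(v)|+C\max_j\min\{\delta_jh,z_j(v)\}.$$
Therefore
$$\omega(\Phi(x);u,h)\le C\omega(x;u,h)+C\sum_{j:\,\delta_j>0}\min\{\delta_jh,H/\delta_j\}.$$
It remains to sum two geometric series: $\sum_k2^{-k}\min\{2^k\ell\delta_j,H/\delta_j\}^2\le4\ell H$.
\end{proof}

We shall restart the network at a time $s\ge0$. Let $k_j=\min\{k\ge0:T_k^j\ge B_j(s)\}$. Let $\mathcal F_s$ be generated by the numbers $k_j$ and the first $k_j$ cycles of each $S^j$. By uniqueness in \eqref{net}, the event $\{k_j=n_j\mbox{ for all }j\}$, and on it the evolution up to time $s$, are determined by the first $n_j$ cycles of each $S^j$. Hence, given $\mathcal F_s$, the later cycles form independent copies $\check S^j$ of the processes $S^j$. The unfinished parts of the current cycles are measured by
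$$\zeta(s)=\max_j\Bigl(T^j_{k_j}-B_j(s)+\sup_{B_j(s)\le u\le T^j_{k_j}}|S^j(u)-S^j(B_j(s))|\Bigr).$$
Note that $\zeta(0)=0$. For an integer $t$ put
$$U_{s,t}=\bigl(X(s+i)-X(s)\bigr)_{i=1}^t,\qquad G_t=\bigl(\sigma W(i)\bigr)_{i=1}^t,$$
and let $\Omega(s,r)=\{\zeta(s)\le r,\ \max_j\delta_jQ_j(s)\le r\}$.

\begin{lm1}\label{restart}
Let $t\ge2$ be an integer and $r\ge\log t$. On $\{\zeta(s)\le r\}$, with conditional probability at least $1-e^{-r}$ given $\mathcal F_s$,
\begin{equation}\label{mod}
|X(u)-X(v)|\le C\bigl(\sqrt{r|u-v|}+r\bigr),\qquad u,v\in[s,s+t].
\end{equation}
On $\Omega(s,r)$, for all Borel $A\subset\R^{dt}$,
\begin{equation}\label{prok}
\p(U_{s,t}\in A\mid\mathcal F_s)\le\p(G_t\in A^{Cr})+e^{-r}.
\end{equation}
\end{lm1}

\begin{proof}
Condition on $\mathcal F_s$ and apply \eqref{BS} to each $\check S^j$. We obtain independent Wiener processes $W^0,\dots,W^d$, which we extend to negative times. By \eqref{BS} and standard bounds for Brownian increments, outside an event of probability $e^{-r}/2$ we have, for all $j$, $u,v\in[0,Kt]$ and $v'\in\R$,
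\begin{gather*}
|\check S^j(u)-\varkappa_ju-\sigma_jW^j(u)|\le Cr,\\
|W^j(u)-W^j(v)|\le C\bigl(\sqrt{r|u-v|}+r\bigr),\qquad|W^j(u)-W^j(v')|\le|u-v'|+Cr .
\end{gather*}
Put $x(u)=X(s+u)-X(s)$ and $b_j(u)=B_j(s+u)-B_j(s)$. Each flow first completes a part of a cycle, of duration and size at most $r$, and then follows $\check S^j$. Hence, outside the exceptional event,
\begin{equation}\label{xW}
\sup_{u\le t}\Bigl|x(u)-\sum_{j=0}^d\sigma_jW^j(b_j(u))\Bigr|\le Cr .
\end{equation}
As the $b_j$ are $K$-Lipschitz, \eqref{mod} follows.

Let $m=d(d+1)$ and define, for $j=0,\dots,d$,
$$\widehat W^j(u)=\frac{W^j(\lambda_ju)}{\sqrt{\lambda_j}},\qquad V^j(u)=\widehat W^j\Bigl(\frac{b_j(u)}{\lambda_j}\Bigr),\qquad\Pi y=\sum_{j=0}^d\sqrt{\lambda_j}\,\sigma_jy^j .$$
Then $\widehat W$ is a standard $m$-dimensional Wiener process and $\Pi\widehat W$ has the law of $\sigma W$. Inequality \eqref{xW} reads $\|x-\Pi V\|\le Cr$.

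Take $\Phi$ with initial state $Q(s)$. Let $\Psi(y)$ vanish in the $d$ coordinates of block $0$, and let it equal $-\Phi_j(\Pi y)/\lambda_j$ in all $d$ coordinates of block $j\ge1$. On $\Omega(s,r)$, Lemma \ref{reg} shows that $\Psi$ satisfies \eqref{Psi} with a constant $C$.

By \eqref{refl}, $b_j(u)=\lambda_ju-\Phi_j(x)(u)$ for $j\ge1$. Thus $b_j(u)/\lambda_j$ is within $Cr$ of $u-\Phi_j(\Pi V)(u)/\lambda_j$. The last bound on the increments of $W^j$ now shows that, outside the exceptional event, the event $\Omega_0$ of Theorem \ref{time} occurs for $(V,\widehat W)$ with $Cr$ in place of $r$. Apply that theorem to the set $\{y:(\Pi y(i))_{i=1}^t\in A^{Cr}\}$. This gives \eqref{prok}.
\end{proof}

Strassen's theorem turns \eqref{prok} into a coupling for each $r$ separately. The next lemma provides one coupling for all $r$.

\begin{lm1}\label{onecoupling}
Let $n\ge2$ and $D\ge1$. Let $U$ be a random vector, and $G$ a centered Gaussian vector of the same dimension whose coordinates have variances at most $n$. Suppose that
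$$\p(U\in A)\le\p(G\in A^{Dr})+e^{-r}$$
for all Borel $A$ and all $r\ge\log n$. Then $U$ and $G$ can be coupled so that $\e\exp\{|U-G|/(12D)\}\le20\sqrt n$.
\end{lm1}

\begin{proof}
Project $U$ onto a large cube centered at the origin and round the result to the integer lattice, obtaining $U'$. If the cube is large enough, then for all $r\ge0$ the distance from $G$ to it exceeds $r$ with probability at most $e^{-r}$. Hence
\begin{equation}\label{trunc}
\p(U'\in A)\le\p(G\in A^{3Dr})+2e^{-r},\qquad r\ge2\log n .
\end{equation}
Couple $U'$ and $G$ optimally for the cost $k(x,y)=\exp\{|x-y|/(12D)\}$, and let $\mathcal T<\infty$ be the optimal value. By Kantorovich duality \cite[Theorem 5.10]{Villani} there is a function $f$ on the finite support of $U'$ such that $g(y)=\max_x(f(x)-k(x,y))$ satisfies $g(G)=f(U')-k(U',G)$ a.s. We normalize it by $\e g(G)=0$, so that $\mathcal T=\e f(U')$.

Write $G=H\xi$ with $\xi$ standard Gaussian. The map $H$ is $\sqrt n$-Lipschitz from the Euclidean norm to $|\cdot|$. The locally Lipschitz function $g\circ H$ is touched from below at $\xi$ by $f(U')-k(U',H\,\cdot)$. So its gradient at $\xi$ a.s. has Euclidean length at most $\sqrt n\,k(U',G)/12$. The Gaussian Poincar\'e inequality $\e|h(\xi)-\e h(\xi)|\le\sqrt{\pi/2}\,\e\|\nabla h(\xi)\|_2$ \cite{Pisier} then gives $\e|g(G)|\le\sqrt n\,\mathcal T$.

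For real $s$ apply \eqref{trunc} with $A=\{f>s\}$ and $r=2\log(n+|s|)$. With $\phi(s)=s-\sqrt{n+|s|}$, this yields
$$\p(f(U')>s)\le\p\bigl(g(G)>\phi(s)\bigr)+2(n+|s|)^{-2}.$$
The function $\phi$ is increasing and $\phi^{-1}(v)\le v+2\sqrt{n+|v|}$. Integrating over $s$ and using Jensen's inequality, we get
$$\mathcal T\le\e\phi^{-1}(g(G))+2\le2\sqrt{n+\sqrt n\,\mathcal T}+2 .$$
Hence $\mathcal T\le16\sqrt n$. Let the cube increase to the whole space and pass to a weak limit of the couplings. Undoing the rounding costs a factor of at most $e^{1/24}$.
\end{proof}

We can now prove the three statements.

(i) We may take $t$ integer. Apply \eqref{prok} with $s=0$, and then Lemma \ref{onecoupling} with $n=Ct\exp\{\max_j\delta_jq_j\}$. Complete the coupled vectors $U_{0,t}$ and $G_t$ to the network and to $W$ by their conditional distributions. Markov's inequality gives the required bound for $X-\sigma W$ at integer times. By \eqref{mod} with $r=\log t+x$, and the same bound for $W$, the oscillations between integers exceed $C(\log t+x)$ with probability at most $2e^{-x}$. It remains to use \eqref{refl}.

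(ii) We use the conditional coupling scheme of Berkes and Philipp \cite{BP} on very long blocks. Let $t_k=2^{2^k}$ and $r_k=C_1\log t_k$, with a large $C_1\ge2$. A cycle is independent of its starting point, and the expected number of cycles starting in $[0,Kt_k]$ is at most $Ct_k$. Hence $\p(\zeta(t_k)>r_k)\le Ct_ke^{-cr_k}$. By \eqref{mod} with $s=0$, $r=\log t_k$, and Lemma \ref{queue}, for large $k$ we have $\p(\max_j\delta_jQ_j(t_k)>r_k)\le1/t_k$. So $\sum_k\p(\Omega(t_k,r_k)^c)<\infty$.

Let $U^k$ be the vector $U_{t_k,\,t_{k+1}-t_k}$ rounded to the integer lattice. The $\sigma$-algebra $\mathcal G_k$ generated by $U^0,\dots,U^{k-1}$ is atomic and is contained in $\mathcal F_{t_k}$. By \eqref{prok},
$$\p(U^k\in A\mid\mathcal G_k)\le\p\bigl(G_{t_{k+1}-t_k}\in A^{Cr_k}\bigr)+e^{-r_k}+\p\bigl(\Omega(t_k,r_k)^c\mid\mathcal G_k\bigr).$$
Apply Strassen's theorem on each atom. Using a new independent uniform variable for each $k$, we obtain a function $G^k$ of it and of $U^0,\dots,U^k$ with
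$$\sum_k\p(|U^k-G^k|>Cr_k)<\infty .$$
Given $U^0,G^0,\dots,U^{k-1},G^{k-1}$, the vector $G^k$ has the law of $G_{t_{k+1}-t_k}$. So the $G^k$ are independent, and there is one Wiener process with $G^k=(\sigma W(t_k+i)-\sigma W(t_k))_i$ for all $k$.

By the Borel--Cantelli lemma, $X-\sigma W$ is a.s. $O(r_0+\dots+r_k)=O(\log t_k)$ at the integers of $[t_k,t_{k+1}]$. By \eqref{mod} and the Borel--Cantelli lemma again, the oscillations between integers up to time $t$ are a.s. $O(\log t)$. Now use \eqref{refl}.

(iii) This is the usual Erd\H{o}s--R\'enyi argument. Some coordinate of $R^{-1}\sigma W$ is a Wiener process with variance $v^2>0$. Let $h=\eps\log t$. For large $t$, with probability at least $1-\exp\{-t^{1/4}\}$, one of its $\lfloor t/h\rfloor$ independent increments over consecutive intervals of length $h$ exceeds $v\sqrt{h\log t}$.

The process $R^{-1}(Z-\theta\,\cdot-\sigma W)$ is nondecreasing. So over that interval $Z$ changes by at least $cv\sqrt\eps\log t-Ch$, whereas $Q$ changes by at most $C(h+1)$. For a small fixed $\eps$ the difference is at least a positive multiple of $\log t$. The Borel--Cantelli lemma along integer $t$ completes the proof.
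\end{proof}

Our first corollary is the rate of convergence in Reiman's theorem. Fix $h\in\R^d$ and $z\in\R_+^d$. For large $n$ let $Q^n$ be the network with $\mu=\lambda^*+h/\sqrt n$ and $q=\lfloor z\sqrt n\rfloor$. Its heavy traffic limit is
$$Z^*=\Gamma(z-Rh\,\cdot+\sigma_*W),\qquad\sigma_*^2=\sigma_0^2+\sum_{j=1}^d\lambda_j^*\sigma_j^2 .$$

\begin{cor1}\label{heavy}
Assume {\bf(A)}, {\bf(B)}, {\bf(C)}. There are $a,b,c>0$ such that for all large $n$ one can couple $Q^n$ and $Z^*$ with
$$\p\Bigl(\sup_{u\le1}\Bigl|\frac{Q^n(nu)}{\sqrt n}-Z^*(u)\Bigr|\ge\frac{c\log n+x}{\sqrt n}\Bigr)\le ae^{-bx},\qquad x>0 .$$
Under the assumptions of Theorem \ref{main}(iii), no coupling has an error $o(n^{-1/2}\log n)$ in probability.
\end{cor1}

\begin{proof}
The equation for $\lambda$ gives $|\lambda_j-\lambda_j^*|\le|\mu_j-\lambda_j^*|+\sum_iP_{ij}|\lambda_i-\lambda_i^*|$. Hence $\lambda-\lambda^*$ and $\delta$ are $O(n^{-1/2})$, and $\max_j\delta_jq_j$ is bounded. Also $\theta=-Rh/\sqrt n$.

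Apply Theorem \ref{main}(i) with $t=n$, and represent $\sigma W$ as $\sum_j\sqrt{\lambda_j}\sigma_jW^j$ with independent Wiener processes $W^j$. Replacing $\lambda$ by $\lambda^*$ and $q$ by $z\sqrt n$ changes $Z$ on $[0,n]$ by $O(1+n^{-1/2}\max_j\sup_{u\le n}|W^j(u)|)$. This variable has Gaussian tails uniformly in $n$. Brownian scaling gives the first claim. The second follows from the proof of (iii) applied to $\sqrt nZ^*(\cdot/n)$.
\end{proof}

The second corollary is uniform in time. Let $\mathcal W(U,U')$ be the infimum of $\e|U-U'|$ over all couplings.

\begin{cor1}\label{steady}
In the setting of Theorem \ref{main}, let $S^1,\dots,S^d$ jump only at the ends of their cycles, as they do for i.i.d. service times. Let $q=0$ and $\mu_j>\lambda_j^*$ for all $j$, and put $\delta_*=\min\{1/2,\delta_1,\dots,\delta_d\}$. Then
$$\sup_{t\ge0}\mathcal W\bigl(Q(t),Z(t)\bigr)\le C\log(1/\delta_*),$$
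where $C$ does not depend on $\mu$. The same bound holds for the limiting distributions of $Q(t)$ and $Z(t)$ whenever they exist.
\end{cor1}

After the usual scaling by $\delta_*$, the error in the stationary distribution is thus $O(\delta_*\log(1/\delta_*))$. We do not know whether the logarithm is needed. The order $\delta_*$ cannot be improved even for one station, since $Q$ is integer-valued and the stationary law of $Z$ is exponential.

\begin{proof}
We first obtain tail bounds that are uniform in time. Under the present assumption a cycle, once started, is not interrupted. The real time at which it starts is independent of this cycle and of the later cycles of the same flow. So the expected number of cycles starting in any time interval of unit length is at most $C$. Classifying the cycle in progress at time $s$ by its starting time, we get
$$\p(\zeta(s)>x)\le C\sum_j\sum_{k\ge0}\p\bigl(\tau^j\ge k/K,\ \tau^j+2\eta^j>x\bigr)\le Ce^{-cx}.$$
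For each $k\ge1$ apply \eqref{mod} on the interval of length $2^k$ starting at $(s-2^k)^+$, with $r=C(x+k)$. With probability at least $1-Ce^{-x}$ we obtain, for all $v\le s$ and all $j$,
$$|X(s)-X(v)|\le C\bigl(\sqrt{(x+k)2^k}+x+k\bigr)\le c_0\delta_j(s-v)+\frac{C(x+\log(1/\delta_*))}{\delta_j},$$
where $k\ge1$ is the least integer with $s-v\le2^k$. Lemma \ref{queue} gives
\begin{equation}\label{tail}
\p\Bigl(\max_j\delta_jQ_j(s)>C\bigl(x+\log(1/\delta_*)\bigr)\Bigr)\le Ce^{-x},\qquad s,x\ge0 .
\end{equation}
The same argument applies to $Z$.

Next we show that the reflection map forgets its initial state, following an idea of Blanchet and Chen \cite{BC}. Put $T=\lceil\delta_*^{-3}\rceil$, and let $H$ be a large constant multiple of $\log(1/\delta_*)$. Let $x$ be continuous, with $x(0)=0$ and $|x(u)-x(v)|\le\sqrt{H|u-v|}+H$ on $[0,T]$. Let $\max_j\delta_jq'_j\le H$, and put $z=\Gamma(\theta\,\cdot+x)$ and $z'=\Gamma(q'+\theta\,\cdot+x)$, with regulators $L$ and $L'$.

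By Lemma \ref{queue}, $|z|,|z'|\le CH/\delta_*$. Since $L(u)=\delta u+R^{-1}(z(u)-x(u))$, every $L_i$ increases on each interval of length $h=CH/\delta_*^2$. So every $z_i$ has a zero in each such interval, and likewise every $z_i'$.

Let $w=R^{-1}(z-z')=L-L'-R^{-1}q'$. If $v$ is the last zero of $z_i$ in $[0,u]$, then $w_i(u)\le w_i(v)\le(P^Tw(v))_i$. The zeros of $z'_i$ give the symmetric lower bound. Hence the vectors $w^{(k)}=(\sup_{kh\le u\le T}|w_i(u)|)_i$ satisfy $w^{(k+1)}\le P^Tw^{(k)}$, and
\begin{equation}\label{forget}
|z(T)-z'(T)|\le C\vartheta^{T/h}H/\delta_*\le C .
\end{equation}

For $t\le T$ the corollary follows from Theorem \ref{main}(i). For $t>T$ put $s=t-T$ and $r=C_1\log(1/\delta_*)$, with $C_1\ge4$ so large that $\p(\Omega(s,r)^c)\le\delta_*^4$. By Lemma \ref{restart} and Strassen's theorem, we can couple $X(s+\cdot)-X(s)$ with $\sigma W$ so that they stay within $Cr$ on $[0,T]$, except with probability $C\delta_*^4$. By the Lipschitz property, and by \eqref{forget} with $x=\sigma W$ and $q'=Q(s)$,
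$$\p\bigl(|Q(t)-\Gamma(\theta\,\cdot+\sigma W)(T)|>Cr\bigr)\le C\delta_*^4 .$$
On the exceptional event we use the Cauchy--Schwarz inequality and \eqref{tail}. This gives $\mathcal W(Q(t),Z(T))\le Cr$. In the same way \eqref{tail} and \eqref{forget} give $\mathcal W(Z(t),Z(T))\le Cr$, and the bound follows. It passes to weak limits because $\mathcal W$ is lower semicontinuous.
\end{proof}

\end{document}
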